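\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{problem}[proposition]{Problem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Baire-one functions and hyperspaces]{Spaces of Baire-one functions and hyperspaces: the Lindel\"{o}f property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When real functions on a Tychonoff space $X$ are examined through their \emph{preimages} of open sets, properties of a function space turn into covering properties of $X$. This method was developed by Dolecki and Mynard for continuous functions. We study here the space $B_{1}(X)$ of \emph{Baire-one functions} with the pointwise topology.

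It is proved in ZFC that if $B_{1}(X)$ is normal, then all subspaces of all separable metrizable continuous images of $X$ have the \emph{Rothberger property}, and that $B_{1}(X)^{\omega }$ is Lindel\"{o}f whenever $X$ is a \emph{Luzin set}.

As a consequence, the existence of an uncountable space $X$ with Lindel\"{o}f $B_{1}(X)$ is independent of ZFC. Under the continuum hypothesis there is such a set of reals, while under the Borel conjecture $B_{1}(X)$ is Lindel\"{o}f only if $X$ is countable. The same holds with ``normal and realcompact'' in place of ``Lindel\"{o}f''. This settles two existence problems recorded by Osipov and Reznichenko.
\end{abstract}

\maketitle

\section{Introduction}

Deciding which spaces $X$ carry a Lindel\"{o}f space of functions is among the oldest and most resistant tasks in the theory of function spaces. For the space $C_{p}(X)$ of continuous real functions with the \emph{pointwise topology}, no description of these $X$ is known. Examples, however, are plentiful: they include all separable metrizable spaces and all Corson compacta \cite{Arh}.

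One Baire class higher, even examples have been missing. Let $B_{1}(X)$ be the set of pointwise limits of sequences of continuous real functions on $X$, again with the pointwise topology (\footnote{All spaces are Tychonoff, and \emph{countable} means finite or countably infinite.}). If $X$ is countable, then $B_{1}(X)$ is separable and metrizable. In their recent study \cite{OR}, Osipov and Reznichenko record the problem of determining when $B_{1}(X)$ is Lindel\"{o}f, together with the following two questions.

\begin{enumerate}
\item[(Q1)] Can $B_{1}(X)$ be Lindel\"{o}f for an uncountable space $X$, in particular for a separable metrizable one?

\item[(Q2)] Can $B_{1}(X)$ be normal and realcompact for such a space $X$?
\end{enumerate}

The earlier work points towards a negative answer. Pestryakov found several conditions that are necessary for $B_{1}(X)$ to be Lindel\"{o}f (see \cite[Proposition 3.1]{OR}). One of them is that no continuous image of $X$ in $\R$ includes an uncountable compact set. Osipov and Reznichenko investigate this condition, and show that a weak form of normality already forces spaces of Baire-one maps to have countable extent \cite[Theorem 6.2]{OR}. As far as we know, neither an example nor a model without examples was available.

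We show that \emph{both questions are independent of ZFC}, for arbitrary as well as for separable metrizable spaces (Corollary \ref{cor:indep}). This follows from two theorems of ZFC. The first replaces the condition of Pestryakov by a much stronger one, under a weaker hypothesis: if $B_{1}(X)$ is normal, then every separable metrizable continuous image of $X$ is hereditarily Rothberger (Corollary \ref{cor:images}). In particular, the continuous images of $X$ in $\R$ have strong measure zero. The second says that $B_{1}(X)$ is Lindel\"{o}f for every Luzin set $X$ (Theorem \ref{thm:luzin}). Under the Borel conjecture we obtain a complete description of the spaces $X$ with Lindel\"{o}f $B_{1}(X)$; we do not obtain one in ZFC.

Our method resembles the \emph{preimage-wise} approach of Dolecki and Mynard \cite{DM}. They pass from a filter of continuous functions to the filters of its preimages in the hyperspace $C(X,\$)$ of open subsets of $X$, where convergence and adherence are statements about covers. In the other direction, they erect filters of functions over filters of open sets. Their results concern continuous functions and local properties, but both passages have counterparts for our problem.

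In Section \ref{sec:covers} we erect a Baire-one function over each member of a compactly parametrized family of open sets. These functions form a closed set, and normality of $B_{1}(X)$ becomes a covering property of $X$. In Section \ref{sec:filters} we go from functions to preimages. The preimages of a countably complete filter of functions yield open covers of a co-countable part of $X$, and a selection from these covers yields a cluster point of the filter.

Two ingredients are borrowed. Testing normality on countable sets of coordinates is a classical device, used by Corson \cite{Corson}; we apply it through the factorization theorem of Arhangel'skii. The selection from covers relies on the theorem of Pawlikowski \cite{Paw} on the Rothberger game, whose case of Luzin sets is due to Rec\l aw \cite{Rec}.

\section{Preimagewise description of Baire-one functions}

As in \cite{DM}, $f^{-}(U)$ stands for the preimage of $U$ under $f$. For $A\subseteq X$ and $U\subseteq \R$ we put
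\begin{equation*}
[A,U]:=\{f\in \R^{X}:A\subseteq f^{-}(U)\},
\end{equation*}
and we write $[x,U]$ for $[\{x\},U]$. The sets $[x,U]$ with $U$ open form a subbase of $\R^{X}$. The space $B_{1}(X)$ is a sublattice of $\R^{X}$, and it is dense because it contains the continuous functions.

Call a subset of $X$ a $\sigma $\emph{-zero set} if it is a countable union of zero sets. Zero sets and cozero sets are $\sigma $-zero sets, and the class is stable under countable unions and finite intersections. Recall also that countable unions and finite intersections of cozero sets are cozero sets. The two standard facts below recognize Baire-one functions from their preimages.

\begin{lemma}
\label{lem:piecewise} If $X$ is covered by countably many $\sigma $-zero sets on each of which $f$ is constant, then $f\in B_{1}(X)$.
\end{lemma}

\begin{proof}
Write $X=\bigcup_{n<\omega }Z_{n}$, where each $Z_{n}$ is a nonempty zero set on which $f$ is constant. Fix $k$, and let $c_{1},\ldots ,c_{m}$ be the distinct values of $f$ on $Z_{0}\cup \ldots \cup Z_{k}$. The part of this union where $f=c_{i}$ is the zero set of a continuous function $h_{i}\geq 0$. Put $p_{i}:=\prod_{j\neq i}h_{j}$. At most one $h_{j}$ vanishes at any given point, so that $\sum_{i}p_{i}>0$. The continuous function $f_{k}:=\sum_{i}c_{i}p_{i}/\sum_{i}p_{i}$ agrees with $f$ on $Z_{0}\cup \ldots \cup Z_{k}$. Hence $(f_{k})_{k}$ converges pointwise to $f$.
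\end{proof}

Let $C_{\omega }(X)$ be the subspace of $\R^{X}$ formed by the functions with countably many points of discontinuity. By a \emph{Luzin space} we mean a separable metrizable space all of whose nowhere dense subsets are countable. A \emph{Luzin set} is an uncountable subset of $\R$ that meets each meager subset of $\R$ in a countable set. Every Luzin set is a Luzin space (\footnote{A set that is nowhere dense in a subspace is nowhere dense in the whole space. For the same reason, subspaces of Luzin spaces are Luzin spaces.}).

\begin{proposition}
\label{pro:Comega} If $X$ is a Luzin space, then $B_{1}(X)=C_{\omega }(X)$.
\end{proposition}

\begin{proof}
The points of discontinuity of a Baire-one function form a meager set \cite[24.14]{Kechris}, which is countable in a Luzin space. Conversely, let $f\in C_{\omega }(X)$ and let $U\subseteq \R$ be open. Each point of $f^{-}(U)$ at which $f$ is continuous is interior to $f^{-}(U)$. Thus $f^{-}(U)$ is the union of an open set and a countable set, hence is $F_{\sigma }$. By the Lebesgue--Hausdorff theorem \cite[24.10]{Kechris}, $f\in B_{1}(X)$.
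\end{proof}

For $D\subseteq X$, let $\pi _{D}:\R^{X}\rightarrow \R^{D}$ be the restriction map. We shall use the following factorization theorem twice.

\begin{theorem}
\label{thm:factor} \cite[0.2.3]{Arh} If $E$ is a dense subspace of $\R^{X}$ and $u:E\rightarrow \R$ is continuous, then there are a countable set $D\subseteq X$ and a continuous function $v:\pi _{D}(E)\rightarrow \R$ such that $u=v\circ \pi _{D}$ on $E$.
\end{theorem}

\section{Transfer of covers}

\label{sec:covers}

Let $P$ be a compact space. We say that a family $(O_{a})_{a\in P}$ of open subsets of $X$ is \emph{graded} if it comes with a decomposition
\begin{equation*}
O_{a}=\bigcup_{n<\omega }O_{n,a}
\end{equation*}
into cozero sets such that
\begin{equation}
\{a\in P:x\in O_{n,a}\}\text{ is clopen in }P\text{ for all }x\in X\text{ and }n<\omega .  \label{eq:clopen}
\end{equation}
The \emph{function erected over} $O_{a}$ is defined by
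\begin{equation}
g_{a}(x):=
\begin{cases}
1+\min \{n:x\in O_{n,a}\} & \text{if }x\in O_{a}, \\
0 & \text{if }x\notin O_{a}.
\end{cases}
\label{eq:erected}
\end{equation}
The open set is recovered as a preimage: $O_{a}=g_{a}^{-}(\R\setminus \{0\})$.

The map $a\mapsto g_{a}$ need not be continuous. However, it can only fail to be so through values escaping to infinity, and this makes its range closed.

\begin{lemma}
\label{lem:closed} For every graded family, the set $G:=\{g_{a}:a\in P\}$ is included in $B_{1}(X)$ and is closed in $\R^{X}$.
\end{lemma}

\begin{proof}
The set $g_{a}^{-}(0)=X\setminus O_{a}$ is a zero set, and
\begin{equation*}
g_{a}^{-}(n+1)=O_{n,a}\setminus \bigcup_{k<n}O_{k,a}
\end{equation*}
is a $\sigma $-zero set. By Lemma \ref{lem:piecewise}, $g_{a}\in B_{1}(X)$.

Let $g\in \R^{X}$ be in the closure of $G$. There is an ultrafilter on $P$ along which $g_{b}$ converges to $g$. Let $a$ be the limit of this ultrafilter in $P$, and let $x\in X$. If $x\in O_{a}$, then (\ref{eq:clopen}) gives $g_{b}(x)=g_{a}(x)$ for all $b$ in a neighborhood of $a$, so that $g(x)=g_{a}(x)$. If $x\notin O_{a}$ and $n<\omega $, then (\ref{eq:clopen}) gives
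\begin{equation*}
g_{b}(x)\in \{0\}\cup [n,\infty )
\end{equation*}
for all $b$ in a neighborhood of $a$. Thus the real number $g(x)$ belongs to $\{0\}\cup [n,\infty )$ for every $n$, that is, $g(x)=0$. Therefore $g=g_{a}$.
\end{proof}

A family of sets is an $\omega _{1}$\emph{-cover} of $Y$ if every countable subset of $Y$ is included in one of its members (\footnote{In the language of \cite{DM}, this is an $\alpha $-cover, where $\alpha $ consists of the families of open neighborhoods of countable subsets of $Y$.}). Normality of the function space makes graded $\omega _{1}$-covers trivial.

\begin{theorem}
\label{thm:transfer} Suppose that some space $E$ with $B_{1}(X)\subseteq E\subseteq \R^{X}$ is normal. Let $Y$ be an intersection of cozero subsets of $X$. If a graded family $(O_{a})_{a\in P}$ is an $\omega _{1}$-cover of $Y$, then $Y\subseteq O_{a}$ for some $a\in P$.
\end{theorem}

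\begin{proof}
Assume the contrary. Then each $g_{a}$ vanishes at some point of $Y$, so that $G$ is disjoint from the closed subset
\begin{equation*}
H:=\{f\in E:f(y)\geq 1\text{ for all }y\in Y\}
\end{equation*}
of $E$. By Lemma \ref{lem:closed} and normality, there is a continuous function $u$ on $E$ equal to $0$ on $G$ and to $1$ on $H$. Write $u=v\circ \pi _{D}$ as in Theorem \ref{thm:factor}, and choose $a\in P$ with $D\cap Y\subseteq O_{a}$.

Let $F$ be a finite subset of $D$. By the assumption on $Y$, there is a cozero set $W\supseteq Y$ that misses $F\setminus Y$. Its characteristic function $\chi _{W}$ is in $B_{1}(X)$ by Lemma \ref{lem:piecewise}, and so $f:=\max (g_{a},\chi _{W})$ belongs to $H$. Moreover $f$ agrees with $g_{a}$ on $F$, because $g_{a}\geq 1$ on $F\cap Y$ and $\chi _{W}=0$ on $F\setminus Y$.

As $F$ was arbitrary, $\pi _{D}(g_{a})$ lies in the closure of $\pi _{D}(H)$. The continuity of $v$ yields $u(g_{a})=1$, a contradiction.
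\end{proof}

\section{Normality and the Rothberger property}

A space $Y$ is \emph{Rothberger} \cite{Roth} if, for each sequence $(\mathcal{U}_{n})_{n}$ of open covers of $Y$, one can pick $U_{n}\in \mathcal{U}_{n}$ so that $Y=\bigcup_{n}U_{n}$. It is \emph{hereditarily Rothberger} if all its subspaces are Rothberger. A Rothberger subset of $\R$ has \emph{strong measure zero}: for every sequence $(\varepsilon _{n})_{n}$ of positive numbers, it is covered by intervals $I_{n}$ of length at most $\varepsilon _{n}$. In particular it is Lebesgue null.

The unions of all possible selections from a sequence of covers form an $\omega _{1}$-cover. To apply Theorem \ref{thm:transfer}, it remains to grade this family.

\begin{theorem}
\label{thm:roth} Suppose that some space $E$ with $B_{1}(X)\subseteq E\subseteq \R^{X}$ is normal. Let $Y\subseteq X$ and, for each $n<\omega $, let $\{U_{n,m}:m<\omega \}$ be a cover of $Y$ by cozero subsets of $X$. Then there are $m_{n}<\omega $ such that $Y\subseteq \bigcup_{n}U_{n,m_{n}}$.
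\end{theorem}

\begin{proof}
Put $W_{n}:=\bigcup_{m}U_{n,m}$. These are cozero sets and, enlarging $Y$, we may assume that $Y=\bigcap_{n}W_{n}$. Choose continuous functions $u_{n,m}\geq 0$ with $U_{n,m}=\{x:u_{n,m}(x)>0\}$, and consider the cozero sets
\begin{equation*}
V_{n,m}:=U_{n,m}\cap \bigcap_{j<m}\left\{ x:u_{n,j}(x)<\tfrac{1}{m}\right\} .
\end{equation*}
If $x\in W_{n}$ and $j$ is least with $x\in U_{n,j}$, then $x\in V_{n,j}$, while $x\notin V_{n,m}$ as soon as $m>\max (j,1/u_{n,j}(x))$. Hence $(V_{n,m})_{m<\omega }$ is a point-finite family with union $W_{n}$.

Let $P:=(\omega +1)^{\omega }$, where $\omega +1$ has the order topology. Put $V_{n,\omega }:=\varnothing $ and $O_{n,a}:=V_{n,a(n)}$. By point-finiteness, the condition $x\in O_{n,a}$ says that $a(n)$ belongs to a certain finite subset of $\omega $, so that (\ref{eq:clopen}) holds.

The resulting graded family is an $\omega _{1}$-cover of $Y$: given points $y_{n}\in Y$, choose $a(n)$ with $y_{n}\in V_{n,a(n)}$. By Theorem \ref{thm:transfer}, there is $a\in P$ with $Y\subseteq \bigcup_{n}V_{n,a(n)}$. Take $m_{n}:=a(n)$ if $a(n)<\omega $, and $m_{n}:=0$ otherwise.
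\end{proof}

\begin{corollary}
\label{cor:images} If $B_{1}(X)$ is normal, then every separable metrizable continuous image of $X$ is hereditarily Rothberger and is homeomorphic to a subset of $\R$.
\end{corollary}

\begin{proof}
Let $h$ map $X$ continuously onto a separable metric space $(M,d)$, and let $Z\subseteq M$. Each cover of $Z$ by open subsets of $M$ has a countable subcover, and the preimages of its members under $h$ are cozero sets. Theorem \ref{thm:roth}, applied to $Y:=h^{-}(Z)$, shows that $Z$ is Rothberger.

In particular, for $p\in M$ the range of $d(p,\cdot )$ is a Rothberger subset of $\R$, and so it includes no interval. Thus $p$ is the center of arbitrarily small clopen balls. Being zero-dimensional and second countable, $M$ embeds in the Cantor set.
\end{proof}

By Theorem \ref{thm:roth}, the same conclusion follows from the normality of any higher Baire class. An uncountable compact subset of $\R$ maps continuously onto $[0,1]$, and so is not Rothberger. Hence Corollary \ref{cor:images} contains the condition of Pestryakov quoted in the introduction.

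\begin{example}
Let $S$ be a \emph{Sierpi\'{n}ski set}, that is, an uncountable subset of $\R$ that meets each null set in a countable set. As $S$ is not null, $B_{1}(S)$ is not normal. The condition of Pestryakov does not detect this. Indeed, a continuous $h:S\rightarrow \R$ extends to a Borel function on $\R$. If $h(S)$ included a Cantor set, then it would include uncountably many disjoint Cantor sets, and their preimages would be uncountably many disjoint Borel sets of positive measure.
\end{example}

\section{Realcompactness}

Normality alone does not bound the size of $X$, for its continuous images in $\R$ may all be countable. We now see that realcompactness excludes this when $X$ is uncountable. Restrictions of this kind for Lindel\"{o}f $B_{1}(X)$ go back to Pestryakov, and no novelty is claimed for the next three statements. We prove them in the form that we need.

\begin{lemma}
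\label{lem:determined} Let $B_{1}(X)$ be realcompact and let $\varphi \in \R^{X}$. If on each countable subset of $X$ the function $\varphi $ agrees with some element of $B_{1}(X)$, then $\varphi \in B_{1}(X)$.
\end{lemma}

\begin{proof}
Let $u:B_{1}(X)\rightarrow \R$ be continuous, and write $u=v\circ \pi _{D}$ as in Theorem \ref{thm:factor}. Since $\pi _{D}(\varphi )\in \pi _{D}(B_{1}(X))$, the same formula extends $u$ continuously to $B_{1}(X)\cup \{\varphi \}$. A realcompact space is not a proper dense subspace of any space to which all its continuous real functions extend \cite[Section 3.11]{Eng}.
\end{proof}

\begin{lemma}
\label{lem:free} Let $B_{1}(X)$ be normal and realcompact. Then there is no family $(A_{\alpha })_{\alpha <\omega _{1}}$ of pairwise disjoint nonempty $\sigma $-zero sets such that $X\setminus \bigcup_{\alpha \in I}A_{\alpha }$ is a $\sigma $-zero set for every countable $I\subseteq \omega _{1}$.
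\end{lemma}

\begin{proof}
Given such a family, let $T$ be the set of the functions that are constant on each $A_{\alpha }$ and vanish outside $\bigcup_{\alpha }A_{\alpha }$. It is closed in $\R^{X}$ and homeomorphic to $\R^{\omega _{1}}$.

Let $\varphi \in T$ and let $D\subseteq X$ be countable. The set $I:=\{\alpha :A_{\alpha }\cap D\neq \varnothing \}$ is countable. The function equal to $\varphi $ on $\bigcup_{\alpha \in I}A_{\alpha }$ and to $0$ elsewhere agrees with $\varphi $ on $D$, and is in $B_{1}(X)$ by Lemma \ref{lem:piecewise}. By Lemma \ref{lem:determined}, $T\subseteq B_{1}(X)$. This is impossible, because $\R^{\omega _{1}}$ is not normal \cite{Stone}.
\end{proof}

\begin{proposition}
\label{pro:hL} If $B_{1}(X)$ is normal and realcompact, then $X$ is hereditarily Lindel\"{o}f. If moreover $X$ is uncountable, then it has an uncountable separable metrizable continuous image.
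\end{proposition}

\begin{proof}
If $X$ is not hereditarily Lindel\"{o}f, then we can choose cozero sets $U_{\alpha }$, $\alpha <\omega _{1}$, such that
\begin{equation*}
A_{\alpha }:=U_{\alpha }\setminus \bigcup_{\beta <\alpha }U_{\beta }\neq \varnothing .
\end{equation*}
These are disjoint $\sigma $-zero sets. If $I\subseteq \delta <\omega _{1}$, then the complement of $\bigcup_{\alpha \in I}A_{\alpha }$ is the union of the zero set $X\setminus \bigcup_{\beta <\delta }U_{\beta }$ and of the sets $A_{\beta }$ with $\beta \in \delta \setminus I$. This contradicts Lemma \ref{lem:free}.

Hence $X$ is hereditarily Lindel\"{o}f. In particular, its open sets are cozero sets and its singletons are zero sets. Suppose that $X$ contains distinct points $x_{\alpha }$, $\alpha <\omega _{1}$, and that all its separable metrizable continuous images are countable. Choose continuous functions $h_{\alpha }$ with $h_{\alpha }^{-}(0)=\{x_{\alpha }\}$.

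For a countable set $I\subseteq \omega _{1}$, the map $h:=(h_{\alpha })_{\alpha \in I}:X\rightarrow \R^{I}$ has countably many fibers. Each fiber is a zero set, and $\{x_{\alpha }\}$ is a fiber for each $\alpha \in I$. Therefore $X\setminus \{x_{\alpha }:\alpha \in I\}$ is a $\sigma $-zero set, and the sets $A_{\alpha }:=\{x_{\alpha }\}$ contradict Lemma \ref{lem:free}.
\end{proof}

Combining this with the previous section, we get:

\begin{theorem}
\label{thm:necessary} Let $B_{1}(X)$ be normal and realcompact. Then $X$ is hereditarily Rothberger. If $X$ is uncountable, then it maps continuously onto an uncountable subset of $\R$ of strong measure zero.
\end{theorem}

\begin{proof}
By Proposition \ref{pro:hL}, each cover of a subspace of $X$ by open subsets of $X$ has a countable subcover, which consists of cozero sets. Thus the first assertion follows from Theorem \ref{thm:roth}. The second follows from Proposition \ref{pro:hL} and Corollary \ref{cor:images}.
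\end{proof}

\section{Transfer of filters}

\label{sec:filters}

We turn to the opposite direction. In this section $X$ is a separable metrizable space with a countable base $\mathcal{B}$, and $\mathcal{J}_{n}$ is the family of the open intervals of $\R$ with rational endpoints and of length less than $2^{-n}$.

Fix a proper filter $\mathcal{F}$ on $C_{\omega }(X)$ that is \emph{countably complete}, that is, stable under countable intersections. Call a set $S\subseteq C_{\omega }(X)$ \emph{large} if it meets every element of $\mathcal{F}$. By countable completeness,
\begin{equation}
\text{a countable union of sets that are not large is not large.}  \label{eq:large}
\end{equation}

For a large set $S$ and $n<\omega $, we define
\begin{equation}
\mathcal{V}(S,n):=\{V\in \mathcal{B}:S\cap [V,J]\text{ is large for some }J\in \mathcal{J}_{n}\}.  \label{eq:V}
\end{equation}
This family can be interpreted in the hyperspace. Indeed, if $S\cap [V,J]$ is large, then $V$ is adherent, for the natural convergence on $C(X,\$)$, to the image under $f\mapsto \operatorname{int}f^{-}(J)$ of the trace of $\mathcal{F}$ on $S$ (\footnote{A filter $\gamma $ on $C(X,\$)$ converges naturally to $V$ if $V\subseteq \bigcup_{\mathcal{G}\in \gamma }\operatorname{int}\bigcap \mathcal{G}$; see \cite{DM}. Only the explicit formula (\ref{eq:V}) is used below.}). The next lemma says that these adherent sets almost cover $X$.

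\begin{lemma}
\label{lem:cover} For each large $S$ and each $n<\omega $, the set
\begin{equation*}
N(S,n):=X\setminus \bigcup \mathcal{V}(S,n)
\end{equation*}
is countable.
\end{lemma}

\begin{proof}
Consider those of the sets $S\cap [V,J]$, with $V\in \mathcal{B}$ and $J\in \mathcal{J}_{n}$, that are not large. By (\ref{eq:large}), some $f\in S$ belongs to none of them.

If $f$ is continuous at $x$, then there are $V\in \mathcal{B}$ and $J\in \mathcal{J}_{n}$ with $x\in V\subseteq f^{-}(J)$. As $f\in S\cap [V,J]$, this set is large, and so $V\in \mathcal{V}(S,n)$. Hence $N(S,n)$ consists of points of discontinuity of $f$.
\end{proof}

A limit function, together with its continuity at a point, can also be read from preimages.

\begin{lemma}
\label{lem:limit} Let $(S_{n})_{n}$ be a decreasing sequence of nonempty subsets of $\R^{X}$, and let $D\subseteq X$ be countable. Suppose that

\begin{enumerate}
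\item for each $x\in D$, there are infinitely many $n$ such that $S_{n}\subseteq [x,J]$ for some $J\in \mathcal{J}_{n}$;

\item for each $x\in X\setminus D$, there are infinitely many $n$ such that $S_{n}\subseteq [V,J]$ for some open $V\ni x$ and some $J\in \mathcal{J}_{n}$.
\end{enumerate}

Then the filter generated by $(S_{n})_{n}$ converges in $\R^{X}$ to an element of $C_{\omega }(X)$.
\end{lemma}

\begin{proof}
For each $x\in X$, the sets $\{f(x):f\in S_{n}\}$ decrease and their diameters tend to $0$. Let $\varphi (x)$ be the unique point common to their closures. Then the filter converges to $\varphi $ in $\R^{X}$. If $S_{n}\subseteq [V,J]$, then $\varphi (V)$ is included in the closure of $J$. By (2), $\varphi $ is therefore continuous at each point of $X\setminus D$.
\end{proof}

To pass from the covers of Lemma \ref{lem:cover} to the sequence of Lemma \ref{lem:limit}, we must select from covers that depend on the previous selections. In the \emph{Rothberger game} on $Y$, player \textsc{One} presents an open cover of $Y$ in each inning $n<\omega $, and player \textsc{Two} picks one of its members. Player \textsc{Two} wins if the chosen sets cover $Y$. Pawlikowski \cite{Paw} proved that \textsc{One} has no winning strategy if $Y$ is Rothberger. We use the following familiar consequence.

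\begin{lemma}
\label{lem:game} If $Y$ is Rothberger, then for each strategy of \textsc{One} there is a play following it in which every point of $Y$ belongs to the choice of \textsc{Two} in infinitely many innings.
\end{lemma}

\begin{proof}
The space $Y\times \omega $ is a countable union of Rothberger spaces, hence is Rothberger. Turn the given strategy into one for $Y\times \omega $ as follows: present $\{U\times \{k\}:U\in \mathcal{U},\ k<\omega \}$ instead of $\mathcal{U}$, and treat the answer $U\times \{k\}$ as the answer $U$. Some play following the new strategy is won by \textsc{Two}. In this play, for $y\in Y$, the points $(y,k)$ with $k<\omega $ are covered in pairwise distinct innings.
\end{proof}

\begin{theorem}
\label{thm:Comega} Let $X$ be a separable metrizable space such that $X\setminus D$ is Rothberger for every countable $D\subseteq X$. Then $C_{\omega }(X)$ is Lindel\"{o}f.
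\end{theorem}

\begin{proof}
We may assume that $X$ is uncountable. If an open cover has no countable subcover, then the complements of the unions of its countable subfamilies generate a proper countably complete filter without cluster points. It is therefore enough to find a cluster point in $C_{\omega }(X)$ of the filter $\mathcal{F}$ fixed above.

We first gather all the exceptional points that may be needed. For a countable set $D\subseteq X$, let $\mathcal{S}(D)$ be the countable family of all sets
\begin{equation*}
C_{\omega }(X)\cap [A_{1},J_{1}]\cap \ldots \cap [A_{k},J_{k}],
\end{equation*}
where $k<\omega $, each $A_{i}$ is an element of $\mathcal{B}$ or a singleton included in $D$, and each $J_{i}$ belongs to $\mathcal{J}_{0}$. Let $D_{0}\subseteq X$ be a singleton, and put
\begin{equation*}
D_{k+1}:=D_{k}\cup \bigcup \{N(S,n):S\in \mathcal{S}(D_{k})\text{ is large, }n<\omega \}.
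\end{equation*}
By Lemma \ref{lem:cover}, $D:=\bigcup_{k}D_{k}$ is countable. Let $Y:=X\setminus D$. Since $\mathcal{S}(D)=\bigcup_{k}\mathcal{S}(D_{k})$,
\begin{equation}
\mathcal{V}(S,n)\text{ covers }Y\text{ for each large }S\in \mathcal{S}(D)\text{ and each }n<\omega .  \label{eq:covers}
\end{equation}
Let $(d_{n})_{n}$ list the points of $D$, each of them infinitely many times.

We now describe a strategy of \textsc{One} in the Rothberger game on $Y$. Along each play it produces a decreasing sequence of large sets $S_{n}\in \mathcal{S}(D)$, starting from $S_{-1}:=C_{\omega }(X)$. In inning $n$, the countably many sets $[d_{n},J]$ with $J\in \mathcal{J}_{n}$ cover $S_{n-1}$. By (\ref{eq:large}), \textsc{One} can choose $I_{n}\in \mathcal{J}_{n}$ so that
\begin{equation*}
S_{n}^{\prime }:=S_{n-1}\cap [d_{n},I_{n}]
\end{equation*}
is large. As $S_{n}^{\prime }\in \mathcal{S}(D)$, the trace of $\mathcal{V}(S_{n}^{\prime },n)$ on $Y$ is an open cover by (\ref{eq:covers}), and \textsc{One} presents it. The answer of \textsc{Two} is $V_{n}\cap Y$ for some $V_{n}\in \mathcal{V}(S_{n}^{\prime },n)$. Then \textsc{One} fixes such a $V_{n}$, and an interval $J_{n}\in \mathcal{J}_{n}$ for which
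\begin{equation*}
S_{n}:=S_{n}^{\prime }\cap [V_{n},J_{n}]
\end{equation*}
is large. Again $S_{n}\in \mathcal{S}(D)$.

By Lemma \ref{lem:game}, there is a play following this strategy in which each point of $Y$ lies in $V_{n}$ for infinitely many $n$. The sequence $(S_{n})_{n}$ of this play satisfies both conditions of Lemma \ref{lem:limit}, so that it converges to some $\varphi \in C_{\omega }(X)$. Each neighborhood of $\varphi $ includes some $S_{n}$, and $S_{n}$ meets every element of $\mathcal{F}$. Thus $\varphi $ is a cluster point of $\mathcal{F}$.
\end{proof}

\section{The Lindel\"{o}f property}

It is classical that every Luzin space is Rothberger. Indeed, the even-numbered covers can be used to cover a countable dense set. What is left is closed and nowhere dense, hence countable, and is taken care of by the odd-numbered covers. As subspaces of Luzin spaces are Luzin spaces, the previous section applies.

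\begin{theorem}
\label{thm:luzin} If $X$ is a Luzin space, in particular a Luzin set, then $B_{1}(X)$ and $B_{1}(X)^{\omega }$ are Lindel\"{o}f.
\end{theorem}

\begin{proof}
By Proposition \ref{pro:Comega}, $B_{1}(X)=C_{\omega }(X)$, which is Lindel\"{o}f by Theorem \ref{thm:Comega}. The space $B_{1}(X)^{\omega }$ is homeomorphic to $B_{1}(X\times \omega )$, and $X\times \omega $ is again a Luzin space.
\end{proof}

Luzin sets exist under the continuum hypothesis, and also after adding uncountably many Cohen reals to any model; see \cite{Miller}. At the other extreme lies the \emph{Borel conjecture}, which asserts that every subset of $\R$ of strong measure zero is countable. Laver \cite{Laver} proved it consistent with ZFC.

\begin{theorem}
\label{thm:BC} Assume the Borel conjecture. For every space $X$, the following are equivalent:

\begin{enumerate}
\item $B_{1}(X)$ is Lindel\"{o}f;

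\item $B_{1}(X)$ is normal and realcompact;

\item $X$ is countable.
\end{enumerate}

If $X$ is separable and metrizable, they are also equivalent to the normality of $B_{1}(X)$.
\end{theorem}

\begin{proof}
Lindel\"{o}f spaces are normal and realcompact, so that (1) implies (2). By Theorem \ref{thm:necessary}, (2) implies (3). If $X$ is countable, then $B_{1}(X)$ is a subspace of the second countable space $\R^{X}$, which gives (1). Finally, if $X$ is separable metrizable and $B_{1}(X)$ is normal, then $X$ is homeomorphic to a Rothberger subset of $\R$ by Corollary \ref{cor:images}, hence is countable.
\end{proof}

Theorems \ref{thm:luzin} and \ref{thm:BC} together answer (Q1) and (Q2).

\begin{corollary}
\label{cor:indep} If ZFC is consistent, then each of the following statements is independent of ZFC, whether $X$ ranges over all spaces or over the separable metrizable ones:

\begin{enumerate}
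\item there is an uncountable $X$ such that $B_{1}(X)$ is Lindel\"{o}f;

\item there is an uncountable $X$ such that $B_{1}(X)$ is normal and realcompact.
\end{enumerate}

So is the existence of an uncountable separable metrizable $X$ such that $B_{1}(X)$ is normal.
\end{corollary}

Although Theorem \ref{thm:luzin} covers the powers of $B_{1}(X)$, it does not extend to the powers of $X$.

\begin{example}
Under the continuum hypothesis there is a Luzin set $L$ with $L+L=\R$, by a classical construction of Sierpi\'{n}ski (\footnote{List the reals as $(r_{\alpha })_{\alpha <\omega _{1}}$ and the meager $F_{\sigma }$ sets as $(M_{\alpha })_{\alpha <\omega _{1}}$. Choose $x_{\alpha }$ so that $x_{\alpha }$ and $r_{\alpha }-x_{\alpha }$ both avoid $\bigcup_{\beta \leq \alpha }M_{\beta }$, and let $L$ consist of all these points.}). Then $B_{1}(L)^{\omega }$ is Lindel\"{o}f. On the other hand, $L\times L$ maps continuously onto $\R$, so that $B_{1}(L\times L)$ is not even normal, by Corollary \ref{cor:images}.
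\end{example}

Under Martin's axiom with the negation of the continuum hypothesis, there are no Luzin sets and the Borel conjecture fails \cite{Miller}. Neither of our two theorems applies, and we leave open the following.

\begin{problem}
Does Martin's axiom with the negation of the continuum hypothesis imply that $B_{1}(X)$ is Lindel\"{o}f only for countable $X$?
\end{problem}

\end{document}
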